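\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Nonparametric MLE for Gaussian Location Mixtures:\\
An Elementary Proof of Generic Behavior}
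\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\wh\pi$ be the nonparametric maximum likelihood estimator of a one-dimensional Gaussian location mixture, computed from $n$ IID points with a density. Polyanskiy and Sellke proved that if $n>(2k+2)^2$, then on the event that $\wh\pi$ has $k$ atoms, its law is absolutely continuous and its optimality conditions are almost surely strict. They also bounded the density of $\wh\pi$ locally when the data have a bounded, compactly supported density. We give a short proof of the whole theorem, in which Rolle's theorem and a change of variables replace Fourier analysis and covering arguments. The idea is to solve the stationarity equations for the data instead of the estimator. The proof also needs fewer samples: $n\geq 2k+1$ for the qualitative statements, and $n\geq (k+1)(2k-1)$ for the density bound.
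\end{abstract}

\section{Introduction}

The \emph{nonparametric maximum likelihood estimator} (NPMLE), which goes back to \cite{KW56}, fits a mixture model without fixing the number of components. We consider Gaussian location mixtures on the line. Write $\phi$ for the standard Gaussian density, and $P_\pi(x)=\int\phi(x-y)\,\de\pi(y)$ for the mixture with mixing distribution $\pi$. The NPMLE $\wh\pi$ of a dataset $X=(x_1,\dots,x_n)\in\bbR^n$ maximizes
\[
\ell_X(\pi)=\frac1n\sum_{i=1}^n\log P_\pi(x_i)
\]
over all probability measures $\pi$ on $\bbR$. The first variation of $\ell_X$ is the function
\begin{equation}\label{eq:D}
D_{\pi,X}(y)=\frac1n\sum_{i=1}^n T_{\pi,x_i}(y),
\qquad\text{where}\quad
T_{\pi,x}(y)=\frac{\phi(x-y)}{P_\pi(x)}.
\end{equation}
The only facts about $\wh\pi$ used in our proof are the following classical ones.

\begin{proposition}[\cite{Lin83a,Lin83b,LR93}]\label{prop:lindsay}
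For every $X\in\bbR^n$, the maximizer $\wh\pi$ exists, is unique, and has at most $n$ support points. Moreover $D_{\wh\pi,X}\leq 1$ on $\bbR$, with equality on $\supp(\wh\pi)$.
\end{proposition}

Thus $D_{\wh\pi,X}-1$ vanishes to order at least two at each atom. It could in principle vanish to higher order, or vanish at other points too. Polyanskiy and Sellke \cite{PS25} showed that for random data neither happens, and they based their certified algorithms for $\wh\pi$ on this fact. The purpose of this note is to give a simpler proof of their structural theorem.

\subsection{Structural Results}

Let $\Pi_k$ be the set of probability measures $\sum_{j=1}^k p_j\delta_{y_j}$ with all $p_j>0$ and $y_1<\dots<y_k$. Let $\Pi_{k,\eps}\subseteq \Pi_k$ be the subset on which all weights $p_j$ and all gaps $y_{j+1}-y_j$ are at least $\eps$.

\begin{theorem}\label{thm:main}
Let $k\geq1$, and let $X$ have an absolutely continuous law on $\bbR^n$.
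\begin{enumerate}[label=(\Roman*)]
\item\label{it:density}
If $n\geq 2k-1$, then the law of $\wh\pi$ restricted to $\Pi_k$ is absolutely continuous. If $n\geq(k+1)(2k-1)$ and the $x_i$ are IID from a density that is supported in $[-L,L]$ and bounded by $L'$, then for every $\eps>0$ the density of $\wh\pi$ is at most $C(n,k,\eps,L,L')$ on $\Pi_{k,\eps}$.
\item\label{it:contact}
If $n\geq 2k+1$, then almost surely on the event $\wh\pi\in\Pi_k$,
\begin{equation}\label{eq:contact}
\argmax_{y\in\bbR}D_{\wh\pi,X}(y)=\supp(\wh\pi).
\end{equation}
\item\label{it:curvature}
If $n\geq 2k$, then almost surely on the event $\wh\pi\in\Pi_k$,
\begin{equation}\label{eq:curvature}
D''_{\wh\pi,X}(y)<0\quad\text{for all }y\in\supp(\wh\pi).
\end{equation}
\end{enumerate}
\end{theorem}

All four conditions on $n$ follow from $n>(2k+2)^2$, so Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{PS25}. The weaker conditions also widen the range of data covered. By \cite[Theorem 1]{PW20}, there is an absolute constant $C_0$ such that $|\supp(\wh\pi)|\leq C_0L^2$ whenever $L\geq1$ and $X\in[-L,L]^n$. Since $2k+1\leq 3k$, we get the following, where \cite{PS25} needed $n$ of order $L^4$.

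\begin{corollary}
Let $X$ have an absolutely continuous law, and suppose $L\geq1$ and $n\geq 3C_0L^2$. Then \eqref{eq:contact} and \eqref{eq:curvature} hold almost surely on the event $X\in[-L,L]^n$.
\end{corollary}

\subsection{Other Related Work}

The proof in \cite{PS25} writes the stationarity conditions at a fixed $\pi$ as a sum of $n$ independent points on a curve. It bounds the density of this sum using Fourier decay for non-degenerate curves \cite{SM93}, and passes to $\wh\pi$ through Lipschitz estimates and union bounds over nets. We use the same curves, and the same observation that a failure of \eqref{eq:contact} or \eqref{eq:curvature} gives more equations than parameters. The remaining steps are all replaced by one change of variables. This is possible because of a global property of the curves, Lemma~\ref{lem:curves}, which is the main new point here.

Gupta and Mukherjee \cite{GM26} built on the techniques of \cite{PS25} to extend parts \ref{it:contact} and \ref{it:curvature} to higher dimensions, again with $n$ at least quadratic in $k$. Wang \cite{Wan26} proved almost sure uniqueness of $\wh\pi$ in every dimension by differentiating with respect to the data. Our argument is specific to dimension one.

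Our tools are old. The induction in Lemma~\ref{lem:ratio} follows the classical count of zeros of exponential sums \cite[Part V]{PSz76}, which \cite{PS25} also uses. Its auxiliary function $h$ comes from l'Hospital-type rules for monotonicity \cite{Pin01,Pin06,Yan14}; see \cite{KVZ24} for related results on ratios of series. The injectivity argument in Lemma~\ref{lem:sum} is due to Steinig \cite{Ste71}. Combining it with a Vandermonde bound on the Jacobian is standard in Fourier restriction theory, see \cite{DM85,Jes22}. The integral \eqref{eq:selberg} is a Selberg integral \cite{Sel44}. We prove everything that we need from these sources.

\subsection{Notation and Conventions}

We identify $\Pi_k$ with an open subset of $\bbR^{2k-1}$ through the coordinates $(p_2,\dots,p_k,y_1,\dots,y_k)$. Lebesgue measure is written $|\cdot|$, and zeros are always real and counted with multiplicity. We set
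\[
W_d=\{b\in\bbR^d: b_1<\dots<b_d\},
\qquad
V(b)=\prod_{1\leq i<j\leq d}|b_j-b_i|\quad (b\in\bbR^d).
\]
By \eqref{eq:D}, the derivative $D'_{\wh\pi,X}$ has no zero outside $[\min_i x_i,\max_i x_i]$, so this interval contains $\supp(\wh\pi)$. Compactness and uniqueness then show that $X\mapsto\wh\pi$ is weakly continuous, and in particular measurable.

\section{Proof of Theorem~\ref{thm:main}}

Each part of the theorem concerns a system of $d$ equations $\sum_{i=1}^n\gamma_\theta(x_i)=0$ linking the data to a parameter $\theta$. We fix $x_{d+1},\dots,x_n$ and show that the system determines $x_1<\dots<x_d$ as a smooth function of $\theta$. Smooth maps $\bbR^d\to\bbR^d$ send null sets to null sets, which gives all the qualitative statements. The Jacobian of this function is $O(1/V)$, which gives the density bound.

\subsection{Critical Points of Exponential Ratios}

\begin{lemma}\label{lem:ratio}
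Let $y_1,\dots,y_K$ be distinct reals, let $d_1,\dots,d_K$ be positive integers with sum $N$, and let
\[
q(x)=\sum_{j=1}^K q_j(x)e^{y_jx},\qquad u(x)=\sum_{j=1}^K c_je^{y_jx}.
\]
Here each $q_j$ is a real polynomial of degree less than $d_j$, and the $c_j\geq0$ are not all zero. If $q/u$ is not constant, then $(q/u)'$ has at most $N-2$ zeros.
\end{lemma}

\begin{proof}
We induct on $N$. If $K=1$, then $q/u$ is a polynomial of degree less than $N$ and the claim is clear. So let $K\geq2$ and $y_1<\dots<y_K$. Replacing $x$ by $-x$ and relabeling if necessary, we may assume $c_j>0$ for some $j\geq2$. Multiplying $q$ and $u$ by $e^{-y_1x}$, we may also assume $y_1=0$.

Then $u'>0$, and the pair $(q',u')$ has the same form as $(q,u)$ with $d_1$ lowered by one (the exponent $y_1$ is dropped if $d_1=1$). The function $h=uq'/u'-q$ satisfies
\[
h=\frac{u^2}{u'}\Big(\frac qu\Big)',
\qquad
h'=u\,\Big(\frac{q'}{u'}\Big)'.
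\]
In particular $h$ has the same zeros as $(q/u)'$. If $q'/u'$ is constant, then $h$ is a non-zero constant and has no zeros. Otherwise $h'$ has at most $N-3$ zeros by induction, so $h$ has at most $N-2$ by Rolle's theorem.
\end{proof}

\begin{definition}
A smooth curve $\gamma:\bbR\to\bbR^d$ is \textbf{Chebyshev} if for every non-zero $\xi\in\bbR^d$, the function $\la\xi,\gamma'\ra$ has at most $d-1$ zeros.
\end{definition}

We now define the curves that encode the optimality conditions. Take $\pi=\sum_{j=1}^kp_j\delta_{y_j}\in\Pi_k$, and possibly further points $y_{k+1},\dots,y_K$, with all the $y_j$ distinct. Choose orders $d_1,\dots,d_K\geq2$ and put $d=\sum_j d_j-1$. Let $\gamma(x)\in\bbR^d$ have coordinates
\begin{equation}\label{eq:gamma}
\gamma_{j,a}(x)=\partial_y^a\big(T_{\pi,x}(y)-1\big)\Big|_{y=y_j},
\qquad 1\leq j\leq K,\quad 0\leq a<d_j,\quad (j,a)\neq(1,0).
\end{equation}
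These are smooth jointly in $x$, $\pi$ and the further points. By \eqref{eq:D},
\begin{equation}\label{eq:system}
D_{\pi,X}-1\text{ vanishes to order at least $d_j$ at each }y_j
\quad\Longrightarrow\quad
\sum_{i=1}^n\gamma(x_i)=0.
\end{equation}

\begin{lemma}\label{lem:curves}
The curve \eqref{eq:gamma} is Chebyshev.
\end{lemma}

\begin{proof}
We have $T_{\pi,x}(y)=e^{xy-y^2/2}/u(x)$, where $u(x)=\sum_{j=1}^kp_je^{-y_j^2/2}e^{y_jx}$. Also $\partial_y^ae^{xy-y^2/2}=H_a(x-y)e^{xy-y^2/2}$ for a monic polynomial $H_a$ of degree $a$. Hence, up to an additive constant, $\la\xi,\gamma\ra$ equals $q/u$ with $q$ as in Lemma~\ref{lem:ratio} and
\[
q_j(x)=e^{-y_j^2/2}\sum_a\xi_{j,a}H_a(x-y_j).
\]
Suppose $q=cu$ for a constant $c$. The functions $x^ae^{y_jx}$ are linearly independent, so $q_1=cp_1e^{-y_1^2/2}$. But $q_1$ cannot be a non-zero constant, because the index $(1,0)$ was omitted. Thus $c=0$, so every $q_j$ vanishes and $\xi=0$. For $\xi\neq0$ we may therefore apply Lemma~\ref{lem:ratio} with $N=d+1$.
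\end{proof}

\subsection{Solving for the Data}

We use the divided differences $f[b_1,\dots,b_j]$ of a smooth function $f$. They are the coefficients in Newton's form of the polynomial interpolating $f$ at $b_1,b_2,\dots$, where repeated nodes prescribe derivatives. They are integrals of $f^{(j-1)}(t_1b_1+\dots+t_jb_j)$ over the standard simplex \cite{dB05}. So they are jointly continuous in the nodes and in any parameter on which $f$ depends smoothly. For a curve $\gamma$ in $\bbR^d$ and $b\in\bbR^d$, set
\[
\Delta_\gamma(b)=\det\big(\gamma'[b_1],\,\gamma'[b_1,b_2],\,\dots,\,\gamma'[b_1,\dots,b_d]\big).
\]

\begin{lemma}\label{lem:sum}
Let $\gamma:\bbR\to\bbR^d$ be Chebyshev, and let $G(b)=\sum_{i=1}^d\gamma(b_i)$. Then:
\begin{enumerate}[label=(\alph*)]
\item\label{it:jac} $|\det\nabla G|=V\,|\Delta_\gamma|$, and $\Delta_\gamma$ vanishes nowhere on $\bbR^d$.
\item\label{it:inj} $G$ is injective on $W_d$.
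\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-th column of $\nabla G(b)$ is $\gamma'(b_j)=\sum_{i\leq j}\gamma'[b_1,\dots,b_i]\prod_{l<i}(b_j-b_l)$. This is a triangular transformation with determinant $\pm V(b)$, which gives the identity in \ref{it:jac}. If $\Delta_\gamma(b)=0$, then some $\xi\neq0$ is orthogonal to all $d$ divided differences. The polynomial interpolating $\la\xi,\gamma'\ra$ at $b_1,\dots,b_d$ is then zero, so $\la\xi,\gamma'\ra$ has $d$ zeros, a contradiction.

For \ref{it:inj}, take distinct $b,\tilde b\in W_d$ and write
\[
G(\tilde b)-G(b)=\int_\bbR s(t)\gamma'(t)\,\de t,
\qquad
s(t)=\#\{i:b_i\leq t\}-\#\{i:\tilde b_i\leq t\}.
\]
The step function $s$ is non-zero, integer-valued and compactly supported. If it changes sign $r$ times, then its total variation is at least $2r+2$. Since the total variation is at most $2d$, we have $r\leq d-1$. Choose $t_1<\dots<t_r$ separating the sign runs of $s$, and add $d-1-r$ further points $t_i$ to the right of its support. Take $\xi\neq0$ orthogonal to $\gamma'(t_1),\dots,\gamma'(t_{d-1})$. Since $\gamma$ is Chebyshev, $\la\xi,\gamma'\ra$ has simple zeros at these points and no other zeros. So $s\la\xi,\gamma'\ra$ has constant sign and is non-zero on an interval. Hence $\la\xi,G(\tilde b)-G(b)\ra\neq0$.
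\end{proof}

All three parts of the theorem will follow from the next inequality.

\begin{proposition}\label{prop:key}
Let $\Theta\subseteq\bbR^d$ be open, let $\gamma_\theta:\bbR\to\bbR^d$ be Chebyshev for each $\theta\in\Theta$ and smooth jointly in $(\theta,x)$, and let $n\geq d$. Fix $L>0$ and a compact $\cK\subseteq\Theta$. For compact $A\subseteq\cK$, consider the compact set
\[
E_A=\Big\{X\in[-L,L]^n:\ \sum_{i=1}^n\gamma_\theta(x_i)=0\text{ for some }\theta\in A\Big\}.
\]
There is a constant $C$, independent of $A$, such that for every $Z\in[-L,L]^{n-d}$,
\begin{equation}\label{eq:key}
\int_{\bbR^d}\mathbf 1_{E_A}(b,Z)\,V(b)\,\de b\leq C|A|.
\end{equation}
Consequently, if $S\subseteq\Theta$ is a $\sigma$-compact null set, then for almost every $X\in\bbR^n$ no $\theta\in S$ solves $\sum_{i}\gamma_\theta(x_i)=0$.
\end{proposition}

\begin{proof}
Write $F(\theta,X)=\sum_{i=1}^n\gamma_\theta(x_i)$ and fix $Z$. Let $U$ be the set of $\theta\in\Theta$ for which $F(\theta,(b,Z))=0$ has a solution $b\in W_d$. By Lemma~\ref{lem:sum}\ref{it:inj} the solution is unique; call it $\Psi(\theta)$. By Lemma~\ref{lem:sum}\ref{it:jac} and the implicit function theorem, $U$ is open and $\Psi$ is smooth. Differentiating $F(\theta,(\Psi(\theta),Z))=0$ and taking determinants gives
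\begin{equation}\label{eq:jacobian}
V(b)\,|\det\nabla\Psi(\theta)|
=\frac{|\det\nabla_\theta F(\theta,(b,Z))|}{|\Delta_{\gamma_\theta}(b)|}
\qquad\text{at } b=\Psi(\theta).
\end{equation}
The right side is a continuous function of $(\theta,b,Z)\in\Theta\times\bbR^n$, so it is at most some $C_1$ on $\cK\times[-L,L]^n$. Put $A'=\{\theta\in A\cap U:\Psi(\theta)\in[-L,L]^d\}$. Then $\{b\in W_d:(b,Z)\in E_A\}=\Psi(A')$. The change of variables inequality, which needs no injectivity of $\Psi$ \cite[Section 3.3]{EG15}, gives
\[
\int_{\Psi(A')}V(b)\,\de b
\leq\int_{A'}V(\Psi(\theta))\,|\det\nabla\Psi(\theta)|\,\de\theta
\leq C_1|A|.
\]
The integrand in \eqref{eq:key} is symmetric in $b$, so \eqref{eq:key} holds with $C=d!\,C_1$.

Since $V>0$ almost everywhere, \eqref{eq:key} and Fubini's theorem show that $|A|=0$ implies $|E_A|=0$. The last assertion follows by taking a countable union over compact pieces of $S$ and integers $L$.
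\end{proof}

\subsection{Regularity of the Law of $\wh\pi$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part~\ref{it:density}]
Let $\Theta=\Pi_k$, and let $\gamma_\pi$ be the curve \eqref{eq:gamma} with $K=k$ and all $d_j=2$, so that $d=2k-1$. Whenever $\wh\pi\in\Pi_k$, Proposition~\ref{prop:lindsay} and \eqref{eq:system} give $\sum_i\gamma_{\wh\pi}(x_i)=0$. By Proposition~\ref{prop:key}, for $n\geq d$ we have $\bbP[\wh\pi\in A]=0$ for every compact null set $A\subseteq\Pi_k$. Finite Borel measures on $\Pi_k$ are inner regular, so absolute continuity follows.

For the density bound, let $\cK$ be the compact set of $\pi\in\Pi_{k,\eps}$ supported in $[-L,L]$. Since $\wh\pi$ is almost surely supported in $[-L,L]$, and $\bbP[\wh\pi\in A]\leq(L')^n|E_A|$ for compact $A\subseteq\cK$, it suffices to show $|E_A|\leq C(n,k,\eps,L)|A|$.

Split the first $(k+1)d\leq n$ coordinates of $X$ into blocks $B_0,\dots,B_k$ of length $d$. The set $E_A$ is invariant under permuting coordinates. So at the cost of a factor $k+1$, we may restrict to those $X$ for which $V(B_0)$ is the largest of the $V(B_r)$. For almost all such $X$ we have $1\leq V(B_0)\prod_{r=1}^kV(B_r)^{-1/k}$. Integrating first over $B_0$ and using \eqref{eq:key},
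\[
|E_A|
\leq(k+1)\int_{E_A}V(B_0)\prod_{r=1}^kV(B_r)^{-1/k}\,\de X
\leq(k+1)\,C\,|A|\,(2L)^{n-(k+1)d}\,I^k,
\]
where
\begin{equation}\label{eq:selberg}
I=\int_{[-L,L]^d}V(b)^{-1/k}\,\de b.
\end{equation}
It remains to check that $I<\infty$, which is trivial for $d=1$. For $d\geq2$, any given pair of indices is adjacent in a fraction $2/d$ of the orderings $\sigma$ of $\{1,\dots,d\}$. Hence $V(b)^{-1/k}$ is the geometric mean over $\sigma$ of $\prod_{i<d}|b_{\sigma(i+1)}-b_{\sigma(i)}|^{-\alpha}$, with $\alpha=d/(2k)<1$. Applying the AM--GM inequality and integrating one variable at a time,
\[
I\leq\int_{[-L,L]^d}\prod_{i<d}|b_{i+1}-b_i|^{-\alpha}\,\de b
\leq2L\Big(\int_{-2L}^{2L}|t|^{-\alpha}\,\de t\Big)^{d-1}<\infty.\qedhere
\]
\end{proof}

\subsection{Strictness of the Optimality Conditions}

In the two remaining parts there is one more equation than there are parameters. We therefore append to $\theta$ a dummy coordinate $t\in\bbR$, on which $\gamma_\theta$ does not depend. We then apply the last assertion of Proposition~\ref{prop:key} to the $\sigma$-compact null set $S=\Theta\cap\{t=0\}$.

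\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts~\ref{it:contact} and \ref{it:curvature}]
Suppose $\wh\pi\in\Pi_k$ and \eqref{eq:contact} fails. By Proposition~\ref{prop:lindsay}, $D_{\wh\pi,X}-1$ vanishes to order at least two at the $k$ atoms and at some further point $y_{k+1}$. Use the curve \eqref{eq:gamma} with $K=k+1$ and all $d_j=2$, so that $d=2k+1$, and let
\[
\Theta=\{(\pi,y_{k+1},t)\in\Pi_k\times\bbR^2:\ y_{k+1}\notin\supp(\pi)\}\subseteq\bbR^{2k+1}.
\]
By \eqref{eq:system}, the point $\theta=(\wh\pi,y_{k+1},0)\in S$ solves $\sum_i\gamma_\theta(x_i)=0$. For $n\geq2k+1$, this confines $X$ to a null set.

Now suppose $\wh\pi\in\Pi_k$ and \eqref{eq:curvature} fails. Atoms are maxima of $D_{\wh\pi,X}$, so $D''_{\wh\pi,X}(y_j)=0$ for some $j\leq k$. For each $j$, use the curve \eqref{eq:gamma} with $K=k$, $d_j=3$ and all other orders equal to $2$. Then $d=2k$, and we let $\Theta=\Pi_k\times\bbR\subseteq\bbR^{2k}$. By \eqref{eq:system}, the point $\theta=(\wh\pi,0)\in S$ solves one of these $k$ systems. For $n\geq2k$, this again confines $X$ to a null set.
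\end{proof}

\begin{remark}
Since \eqref{eq:key} holds for every $Z$, we may freeze $x_{m+1},\dots,x_n$ at arbitrary values (in $[-L,L]$ for the density bound) and integrate only over $x_1,\dots,x_m$. Theorem~\ref{thm:main} then holds with $m$ in place of $n$ in its four conditions. For comparison, \cite[Theorem 1.7]{PS25} shows that in this setting the density can fail to be locally bounded when $m\leq(k-1)(2k-1)$. We do not know whether parts \ref{it:contact} and \ref{it:curvature} need any condition on $n$ when all the data are generic.
\end{remark}

\end{document}
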